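\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic behavior of random braids on many strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simple random walk on the braid group $B_n$ as the number of strands grows. We prove that its asymptotic entropy converges to a positive constant as $n\to\infty$, with error $O(\sqrt{(\log n)/n})$. This establishes, for the entropy of the braid groups themselves, the stabilization that Vershik, Nechaev and Bikbov studied by means of locally free groups and random heaps. We also prove that the number of steps needed to make a random braid pseudo-Anosov is of order $n\log n$.
\end{abstract}
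\maketitle

\section{Introduction}

Let $B_n$ be the braid group with Artin generators $\sigma_1,\dots,\sigma_{n-1}$. Let $\mu_n$ be the uniform measure on the letters $\sigma_i^{\pm1}$, and let $w_N$ be a product of $N$ independent letters with this law. The walk can be pictured as a growing heap \cite{Vi}. The letter $\sigma_i^{\pm1}$ is a signed piece dropped in column $i$, which comes to rest on the earlier pieces in columns $i-1$, $i$ and $i+1$. If the only simplification allowed is the annihilation of a piece with an opposite piece directly below it, we get the walk on the locally free group. In $B_n$ the braid relation also moves pieces between columns, and a sequence of such moves can bring together pieces that lie arbitrarily far apart.

Vershik, Nechaev and Bikbov \cite{VNB} posed the problem of finding the growth, drift and entropy of $B_n$ in the limit $n\to\infty$. They used the locally free groups as a tractable substitute, found that the characteristics of those groups stabilize, and deduced estimates for braids. Hough \cite{Ho} showed that their conjectured limit of $1/3$ for the roof density, which governs the drift of the locally free group, is incorrect.

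For locally free groups, deleting a column is a homomorphism. This makes the drift and entropy, measured per unit of height, superadditive in the number of columns, so the limits exist. In $B_n$, killing one generator kills the whole group, and to our knowledge neither limit was known to exist. We settle the question for the entropy
\[
h(B_n)=\lim_{N\to\infty}\frac{H(w_N)}{N},
\]
where $H$ denotes Shannon entropy. Throughout, $n\ge3$ unless stated otherwise, and $C,c$ are positive \emph{absolute} constants which may change from line to line.

\begin{theorem}\label{main}
There is a constant $h_\infty>0$ such that
\[
|h(B_n)-h_\infty|\le C\sqrt{\frac{\log n}{n}} .
\]
Moreover, if $n\to\infty$ and $N/n\to\infty$, then
\[
-\frac1N\log\mu_n^{*N}(w_N)\longrightarrow h_\infty\quad\text{in }L^1 .
\]
\end{theorem}

Thus a typical braid with $N$ random crossings has probability $e^{-(h_\infty+o(1))N}$ whenever the heap is both wide and tall, whatever its shape.

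The difficulty is to exchange the limits in $N$ and $n$. It is convenient to work in continuous time. Drop pieces in each column according to independent Poisson processes of rate one, give them independent fair signs, and let $W_t$ be the product of the pieces dropped during $(0,t]$. Put $H_n(t)=H(W_t)$.

\begin{theorem}\label{time}
For all $t\ge1$,
\[
0\le H_n(t)-(n-1)h(B_n)\,t\le Cn\log(nt).
\]
\end{theorem}

The middle quantity is the conditional entropy of $W_t$ given the limit of the walk in the Poisson boundary \cite{KV}. So a logarithmic number of bits per strand recovers the present position from the limit.

For fixed $n$ the walk is well understood. The drift on $B_3$ was computed in \cite{MaMa}, the boundary is described in \cite{KM,FMa,MV}, and there are strong deviation inequalities for acylindrically hyperbolic groups \cite{MS}. The constants in these general results depend on the group in an uncontrolled way, whereas Theorem \ref{main} requires an error of $o(n^2)$ at a time of order $n$.

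The estimate behind Theorem \ref{time} also tells us when a random braid becomes pseudo-Anosov.

\begin{theorem}\label{pa}
For all $N\ge1$,
\[
\Bigl(1-\frac1{n-1}\Bigr)^N\le\P(w_N\text{ is not pseudo-Anosov})\le Cn^3e^{-cN/n}.
\]
As $n\to\infty$, this probability tends to $0$ if $N\ge Cn\log n$, and to $1$ if $N\le(1-\epsilon)n\log n$ for a fixed $\epsilon>0$.
\end{theorem}

Exponential genericity of pseudo-Anosov elements on a fixed surface is due to Rivin \cite{Ri} and Maher \cite{Mah}. Theorem \ref{pa} gives the correct dependence on $n$ of both the threshold and the exponent, up to constant factors. For large $n$, the closest result we know concerns a different model: Robitaille and Trinh \cite{RT} showed that most permutation braids have positive topological entropy.

Two ideas come from work on a fixed group. Recovering the position of a walk from a small amount of side information is the ``pin down'' method of Chawla, Forghani, Frisch and Tiozzo \cite{CFFT}. Using two independent random factors, one to guard against the past and one against the future, comes from Gou\"ezel's pivots \cite{Go}. A pivot for all of $B_n$ involves every column at once, and so is exponentially rare in $n$. We use instead many small twists, each involving three strands. Because the surface is planar, these twists fill it as soon as they join the strands into a connected graph. That is a condition on the underlying permutations, and it holds after a time of order $\log n$.

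Section 2 associates curves to the pieces of a heap, and Section 3 proves that enough twists about these curves escape cancellation. Section 4 deduces Theorem \ref{time}. Section 5 compares heaps of different widths and proves Theorem \ref{main}, and Section 6 proves Theorem \ref{pa}. Some open problems, including the drift, are collected at the end.

\section{From Heaps to Curves}

By a \emph{heap} we mean a word in the $\sigma_i^{\pm1}$, up to exchanging adjacent letters whose indices differ by at least two. No annihilation is performed. A heap determines a braid. We will use the fact that a positive integer valued random variable $Z$ satisfies
\begin{equation}\label{geom}
H(Z)\le1+\log\E Z .
\end{equation}

\begin{lemma}\label{code}
Suppose a random heap has $L$ pieces, all within distance $R$ of a fixed column. Then its entropy is at most $C(1+\E L+\E R)$. The number of heaps with $L$ pieces in $n-1$ given consecutive columns is at most $e^{C(L+n)}$.
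\end{lemma}

\begin{proof}
A heap is determined by its subwords in the pairs of columns $\{i,i+1\}$, since these give the relative order of any two pieces that cannot be exchanged. Each subword uses four symbols. Write the subwords for the pairs within distance $R+1$ of the fixed column one after another, separated by commas. This encodes the heap as a string of length $O(1+L+R)$ in five symbols. Both claims follow, using \eqref{geom} for the length.
\end{proof}

In particular $H_n(t)\le Cnt$ for $t\ge1$. Given that $N$ pieces have fallen, $W_t$ has the law of $w_N$, and one step changes $H(w_N)$ by at most $\log(2n)$. The number of pieces is Poisson, so
\begin{equation}\label{poisson}
\bigl|H_n(t)-H(w_N)\bigr|\le C\sqrt N\log n\qquad\text{for }t=\frac N{n-1}.
\end{equation}
As $H_n$ is increasing and subadditive, it follows that $H_n(t)/t\to(n-1)h(B_n)$ as $t\to\infty$.

The group $B_n$ acts by mapping classes on $\Sigma=\mathbb C\setminus\{1,\dots,n\}$; see \cite{FM} for background. A \emph{curve} is an isotopy class of simple closed curves enclosing at least $2$ and at most $n-1$ punctures. Two curves \emph{cross} if they cannot be made disjoint. Let $e_i$ be the arc $[i,i+1]$, let $a_i$ be the boundary of a thin neighborhood of $e_i$, and put $m=\{a_1,\dots,a_{n-1}\}$. Then $\sigma_i^2$ is the Dehn twist about $a_i$, and $\sigma_j$ fixes $a_i$ unless $|i-j|=1$.

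A piece dropped in column $i$ at time $s$ \emph{marks} the curve $W_sa_i$. Exchanging two adjacent commuting letters does not change the curve marked by any piece. Hence the set of marked curves depends only on the heap.

We recall the annular projections of Masur and Minsky \cite[\S2.4]{MM}. Given a curve $\gamma$, compactify the corresponding annular cover of $\Sigma$. Form the graph whose vertices are the arcs joining its two boundary circles, up to isotopy fixing the endpoints, with an edge when two arcs have disjoint interiors. A curve crossing $\gamma$ projects to the set of its lifts that join the two circles.

If $X$ and $Y$ are sets of curves, each with a member crossing $\gamma$, then $d_\gamma(X,Y)$ is the diameter of the union of their projections. It is symmetric, satisfies the triangle inequality, and is unchanged when a braid is applied to $\gamma$, $X$ and $Y$ together. We need three facts.
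\begin{itemize}
\item[(P1)] If $\alpha$ and $\beta$ cross $\gamma$ but not each other, then $d_\gamma(\alpha,\beta)\le1$.
\item[(P2)] If $\alpha$ crosses $\gamma$ and $T_\gamma$ is the Dehn twist, then $d_\gamma(\alpha,T_\gamma^k\alpha)\ge|k|$.
\item[(P3)] If $\alpha,\beta,\gamma$ cross pairwise and $d_\alpha(\beta,\gamma)\ge10$, then $d_\beta(\alpha,\gamma)\le4$.
\end{itemize}
The first two are in \cite[\S2.4]{MM}. The third is Behrstock's inequality \cite{Be}, with the surface-independent constants of Leininger \cite[Lemma 2.13]{Man}. When a braid $g$ appears as an argument of $d_\gamma$, it stands for the set $gm$.

\begin{lemma}\label{mark}
Let $g\in B_n$.
\begin{itemize}
\item[(a)] Every curve $\gamma$ crosses a member of $gm$, and $d_\gamma(g,g\sigma_i^{\pm1})\le3$. In particular $d_\gamma(g,g)\le3$.
\item[(b)] If $\alpha$ and $\beta$ cross, then $\min\{d_\alpha(\beta,g),d_\beta(\alpha,g)\}\le12$.
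\item[(c)] For each curve $\alpha$ there is a braid $f$ such that $d_\gamma(\alpha,f)\le3$ for every $\gamma$ crossing $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may take $g=1$. The curve $\gamma$ separates the punctures, so it crosses some $e_j$. It crosses $e_j$ if and only if it crosses $a_j$. The half twist $\sigma_i^{\pm1}$ fixes every $e_j$ except $e_{i-1}$ and $e_{i+1}$, and it sends these to arcs on opposite sides of the real line. So all the old and new arcs have disjoint interiors.

Arcs crossing $\gamma$ project to the annular cover just as curves do. To join two curves of $m\cup\sigma_i^{\pm1}m$ which cross $\gamma$, pass from the first curve to its arc, then to the arc of the second, then to the second curve. Each step moves the projection by at most one.

(b) Choose $\delta\in gm$ crossing $\alpha$. If $\delta$ does not cross $\beta$, then $d_\alpha(\beta,\delta)\le1$. Otherwise (P3) gives $d_\alpha(\beta,\delta)\le9$ or $d_\beta(\alpha,\delta)\le4$. Now apply (a).

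(c) Choose $f$ so that $f^{-1}\alpha$ bounds a neighborhood of $e_1\cup\dots\cup e_k$ for some $k$. A curve crossing $f^{-1}\alpha$ crosses one of these arcs, which are disjoint from $f^{-1}\alpha$. The argument in (a) applies.
\end{proof}

Write $|g|$ for the word length of $g$, and set
\[
S(g)=\{\gamma: d_\gamma(1,g)\ge60\}.
\]
These are the curves about which $g$ visibly twists. The set depends on the braid and not on a word representing it. The following count is a standard use of Behrstock's inequality, and we include it to display the dependence on $n$.

\begin{lemma}\label{count}
$\#S(g)\le n|g|$.
\end{lemma}

\begin{proof}
Let $1=g_0,\dots,g_L=g$ be a geodesic. For $\gamma\in S(g)$, let $j\ge1$ be the first index with $d_\gamma(g_0,g_j)\ge25$. Then $d_\gamma(g_0,g_j)\le27$ by Lemma \ref{mark}(a). So $g_0,g_j,g_L$ are pairwise at $d_\gamma$-distance at least $25$.

Suppose two crossing curves $\alpha,\beta\in S(g)$ have the same $j$. By Lemma \ref{mark}(b), each of $g_0,g_j,g_L$ is within $12$ of $\beta$ in $d_\alpha$, or within $12$ of $\alpha$ in $d_\beta$. Two of the three satisfy the same alternative and are then within $24$ of each other, a contradiction. Thus the curves with a given $j$ are disjoint, and there are at most $n-2$ of them.
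\end{proof}

Each curve $ga_i$ encloses exactly two punctures, and so defines an edge on the vertex set $\{1,\dots,n\}$. Call a finite family of such curves \emph{connected} if the resulting graph on $\{1,\dots,n\}$ is connected. The next lemma is where we use the planarity of $\Sigma$.

\begin{lemma}\label{fill}
Let $\mathcal C$ be a connected family.
\begin{itemize}
\item[(a)] Every curve crosses a member of $\mathcal C$.
\item[(b)] A braid is determined by its permutation, its exponent sum, and the images of the members of $\mathcal C$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\gamma$ does not cross $ga_i$, then the two punctures enclosed by $ga_i$ lie on the same side of $\gamma$. A curve crossing no member of $\mathcal C$ would therefore have all $n$ punctures on one side, which is impossible. This proves (a).

If $g$ and $g'$ have the same data, then $g^{-1}g'$ is a pure braid fixing each curve of a filling family. Its mapping class therefore has finite order. The pure mapping class group of a punctured sphere is torsion free, so the mapping class is trivial and $g^{-1}g'$ is a power of the full twist. The full twist has exponent sum $n(n-1)\ne0$, so $g=g'$.
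\end{proof}

\section{Bounding the Probability of Cancellation}

We now show that a slab of the heap of height about $\log n$ contains a connected family of visible twists, whatever is placed below and above it.

\begin{proposition}\label{key}
Let $\tau>0$ and fix $x,y,y'\in B_n$. With probability at least $1-Cne^{-c\tau}$, the curves $\gamma$ that are marked during $(0,\tau]$ and satisfy
\begin{equation}\label{visible}
d_\gamma(x,W_\tau y)\ge200,\qquad d_\gamma(x,W_\tau y')\ge200
\end{equation}
form a connected family.
\end{proposition}

Fix an even integer $M$ with $848M^{-1/2}\le1/16$, and let $T=\lfloor\tau\rfloor$. For $1\le r\le T$, call the time interval $(r-1,r]$ \emph{layer} $r$. For $1\le i\le n-2$, say that $(r,i)$ is a \emph{clasp} if the pieces falling in columns $i-1,\dots,i+2$ during layer $r$ consist of exactly $M$ pieces in column $i$ followed by exactly $M$ pieces in column $i+1$. Columns $0$ and $n$ are regarded as empty. This event does not involve the signs, and its probability is at least an absolute constant $p>0$.

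Distinct clasps use distinct pieces, and the pieces of a clasp commute with all other pieces of their layer. Moving each clasp to the beginning of its layer, we may write
\[
W_\tau=z_0\lambda_1z_1\cdots\lambda_kz_k,\qquad \lambda_j=\sigma_{i_j}^{2u_j}\sigma_{i_j+1}^{2v_j}.
\]
Let $\mathcal G$ be the $\sigma$-field generated by the times and columns of all pieces and the signs of the pieces outside the clasps. Given $\mathcal G$, the $z_j$ are fixed and the $u_j,v_j$ are independent. Each of $u_j,v_j$ is half a sum of $M$ fair signs, so it takes any given value with probability at most $M^{-1/2}$.

Write $W_\tau=f_j\lambda_jf_j'$, where $f_j$ and $f_j'$ are the products preceding and following $\lambda_j$. With $i=i_j$, the $j$th clasp marks the two crossing curves
\[
\alpha_j=f_ja_i,\qquad \beta_j=f_j\sigma_i^{2u_j}a_{i+1}.
\]
Say that it \emph{fails from below} if $d_{\alpha_j}(x,\beta_j)<212$. Say that it \emph{fails from above} if $d_{\beta_j}(\alpha_j,W_\tau y)<212$ or $d_{\beta_j}(\alpha_j,W_\tau y')<212$.

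\begin{lemma}\label{fail}
If the $j$th clasp fails in neither way, then $\alpha_j$ and $\beta_j$ satisfy \eqref{visible}. For any $\mathcal G$-measurable set $F$ of clasps,
\[
\P(\text{every clasp in }F\text{ fails}\mid\mathcal G)\le2^{-\#F}.
\]
\end{lemma}

\begin{proof}
If the clasp does not fail, Lemma \ref{mark}(b) gives $d_{\alpha_j}(\beta_j,W_\tau y)\le12$ and $d_{\beta_j}(\alpha_j,x)\le12$. The same holds with $y'$, and \eqref{visible} follows from the triangle inequality.

By invariance,
\begin{align*}
d_{\alpha_j}(x,\beta_j)&=d_{a_i}\bigl(f_j^{-1}x,\ \sigma_i^{2u_j}a_{i+1}\bigr),\\
d_{\beta_j}(\alpha_j,W_\tau y)&=d_{a_{i+1}}\bigl(\sigma_{i+1}^{-2v_j}a_i,\ f_j'y\bigr).
\end{align*}
Thus failure from below depends only on $u_j$ and the earlier clasps. Given the earlier clasps, (P2) shows that any two values of $u_j$ causing it differ by less than $424$, so there are at most $424$ such values. Likewise, failure from above depends only on $v_j$ and the later clasps, and given the later clasps it is caused by at most $848$ values of $v_j$.

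Revealing the clasps in increasing order, we see that all members of a given set $F_1$ fail from below with probability at most $16^{-\#F_1}$. Revealing them in decreasing order gives the same bound for failure from above. If all of $F$ fails, then $F$ splits into a set $F_1$ failing from below and a set $F_2$ failing from above. One of these has size at least $\#F/2$. So each of the $2^{\#F}$ splittings has probability at most $4^{-\#F}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $A$ be a nonempty proper subset of $\{1,\dots,n\}$, and let $A_r=W_r^{-1}(A)$ be the set of positions occupied at time $r$ by the strands in $A$. These sets do not depend on the signs.

For a set $D$ of positions, let $X_r(D)$ be the number of clasps $(r,i)$ for which $\{i,i+1,i+2\}$ meets both $D$ and its complement. Since $M$ is even, the permutation of layer $r$ fixes the three positions of each of its clasps. Hence
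\[
X_r(A_{r-1})=X_r(A_r).
\]
The two curves of a clasp join the three strands in its positions. So if a clasp counted by $X_r(A_{r-1})$ does not fail, a curve satisfying \eqref{visible} joins $A$ to its complement. By Lemma \ref{fail}, the probability that the family is not connected is at most
\begin{equation}\label{cuts}
\E\sum_A\ \prod_{r=1}^T2^{-X_r(A_{r-1})}.
\end{equation}

Let $b(D)$ be the number of $i\in\{1,\dots,n-1\}$ such that exactly one of $i,i+1$ lies in $D$. At least $b(D)/2$ triples $\{i,i+1,i+2\}$ meet both $D$ and its complement. At least $b(D)/8$ of these have $i$ in a single class modulo $4$, and the corresponding clasp events are independent. Therefore, for fixed $D$,
\begin{equation}\label{layer}
\E\,2^{-X_r(D)}\le(1-p/2)^{b(D)/8}=e^{-\kappa b(D)},
\end{equation}
where $\kappa>0$ is absolute.

We index each $A$ by a time $s\in\{0,\dots,T\}$ at which $b(A_s)$ is smallest, together with the set $D=A_s$. For a fixed pair $(s,D)$, put $D_r=W_r^{-1}W_s(D)$ and define
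\[
\Phi_r=\begin{cases}
\mathbf 1\{b(D_{r-1})\ge b(D)\}\,2^{-X_r(D_{r-1})},& r>s,\\
\mathbf 1\{b(D_r)\ge b(D)\}\,2^{-X_r(D_r)},& r\le s.
\end{cases}
\]
The sum in \eqref{cuts} is at most $\sum_{s,D}\prod_r\Phi_r$. Reveal the layers in the order $s+1,\dots,T$ and then $s,s-1,\dots,1$. The set appearing in $\Phi_r$ is known before layer $r$ is revealed, so \eqref{layer} gives
\[
\E\prod_r\Phi_r\le e^{-\kappa Tb(D)}.
\]
There are $2\binom{n-1}{l}$ sets $D$ with $b(D)=l$, and only $l\ge1$ occurs. Thus \eqref{cuts} is at most
\[
2(T+1)\bigl[(1+e^{-\kappa T})^{n-1}-1\bigr].
\]
If $ne^{-\kappa T}\le1$, this is at most $4(T+1)ne^{-\kappa T}$. Otherwise the latter quantity exceeds one. In both cases the probability is at most $Cne^{-\kappa\tau/2}$.
\end{proof}

\section{Bounding the Error in Time}

An observer who knows $W_{2t}$ can list the set $S(W_{2t})$, which has polynomial size. We will specify $W_t$ by pointing to $n-1$ curves on this list.

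\begin{lemma}\label{mid}
For $t\ge1$, $H(W_t\mid W_{2t})\le Cn\log(nt)$.
\end{lemma}

\begin{proof}
Let $\tau=C_1\log(nt)$, where the absolute constant $C_1$ is so large that the exceptional probability in Proposition \ref{key} is at most $1/t$. If $\tau\ge t$, the claim follows from $H_n(t)\le Cnt$. So assume $\tau<t$.

Write $W_{2t}=W_tVy$, where $V$ is the product of the pieces dropped during $(t,t+\tau]$. The three factors are independent. Let $\Gamma$ be the set of curves marked by the heap of this slab when it is read starting from the identity. Condition on $W_t$ and $y$, and apply Proposition \ref{key} with $x=W_t^{-1}$ and $y'=y$. Outside an event $\mathcal E$ with $\P(\mathcal E\mid W_t)\le1/t$, there is a connected family $\gamma_1,\dots,\gamma_{n-1}\in\Gamma$ with
\[
d_{W_t\gamma_k}(1,W_{2t})=d_{\gamma_k}(W_t^{-1},Vy)\ge200\qquad\text{for all }k.
\]
In particular $W_t\gamma_k\in S(W_{2t})$. Here we have passed to a spanning tree, chosen by any fixed rule.

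Fix an enumeration of all curves, and let $Y$ consist of the following data.
\begin{itemize}
\item[1.] The heap dropped during $(t,t+\tau]$.
\item[2.] The permutation and the exponent sum of $W_t$.
\item[3.] For each $k$, the rank of $\gamma_k$ in $\Gamma$ and the rank of $W_t\gamma_k$ in $S(W_{2t})$. On $\mathcal E$, all these ranks are set to $1$.
\item[4.] The braid $W_t$ on $\mathcal E$, and a blank symbol otherwise.
\end{itemize}
The pair $(Y,W_{2t})$ determines $W_t$. On $\mathcal E$ this is clear. Off $\mathcal E$, item 1 gives $\Gamma$, item 3 then gives the curves $\gamma_k$ and their images, and Lemma \ref{fill}(b) applies. Hence $H(W_t\mid W_{2t})\le H(Y)$.

Item 1 has entropy at most $Cn(1+\tau)$ by Lemma \ref{code}. Item 2 has entropy at most $\log n!+C\log(nt)$. We have $\E\#\Gamma\le n\tau$, and Lemma \ref{count} gives $\E\#S(W_{2t})\le2n^2t$. So by \eqref{geom}, each of the $2(n-1)$ ranks has entropy at most $C\log(nt)$. Finally, let $P_t$ be the law of $W_t$. By Gibbs' inequality, item 4 has entropy at most
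\[
\log2+\E\bigl[-\log P_t(W_t);\,\mathcal E\bigr]\le\log2+\frac{H_n(t)}{t}\le Cn .
\]
Adding these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{time}]
Independence of the increments gives $H(W_t,W_{2t})=2H_n(t)$, so
\[
H(W_t\mid W_{2t})=2H_n(t)-H_n(2t).
\]
Applying this at the times $2^jt$ and summing,
\[
H_n(t)-2^{-k}H_n(2^kt)=\sum_{j=0}^{k-1}2^{-j-1}H(W_{2^jt}\mid W_{2^{j+1}t}).
\]
The right side is nonnegative. By Lemma \ref{mid} it is at most
\[
Cn\sum_{j\ge0}2^{-j-1}\log(2^jnt)\le Cn\log(nt).
\]
As $k\to\infty$, the left side tends to $H_n(t)-(n-1)h(B_n)t$.
\end{proof}

\section{Bounding the Error in Space}

Over a time $t$, deleting a column affects only a region of the heap of area about $t^2$. In the next lemma any number of strands is allowed, with $H_1=0$.

\begin{lemma}\label{space}
For $k,l\ge1$ and $t\ge1$,
\[
|H_{k+l}(t)-H_k(t)-H_l(t)|\le Ct^2 .
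\]
\end{lemma}

\begin{proof}
Run the walk on $B_{k+l}$, and let $W_t'$ be the product obtained by deleting the pieces in column $k$. It lies in the subgroup $B_k\times B_l$ and its two factors are independent walks. So $H(W'_t)=H_k(t)+H_l(t)$.

Call a piece \emph{affected} if it lies in column $k$, or if it falls after an affected piece in its own or an adjacent column. An unaffected piece commutes with all earlier affected pieces. Hence $W_t=uv$ and $W_t'=uv'$, where $u$ is the product of the unaffected pieces, $v$ is the product of the affected ones, and $v'$ is $v$ with column $k$ deleted. Thus $(W_t')^{-1}W_t$ is a function of the heap of affected pieces. The entropy of that heap therefore bounds $|H(W_t)-H(W_t')|$.

Let $L$ be the number of affected pieces, and let $R$ be their largest distance from column $k$ (zero if there are none). The affected region advances on each side by one column at a time, at rate at most one. So $\P(R\ge j)\le2\P(\mathrm{Poisson}(t)\ge j)$, which gives
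\[
\sum_{j\ge0}\P(R\ge j)^{1/2}\le Ct .
\]
In particular $\E R\le Ct$. The number of pieces in a column has $L^2$ norm at most $2t$, and a column at distance $j$ contributes to $L$ only if $R\ge j$. By Cauchy--Schwarz, $\E L\le Ct^2$. Lemma \ref{code} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{space}, the sequence $H_n(t)+Ct^2$ is subadditive in $n$, and $H_n(t)-Ct^2$ is superadditive. So $\eta(t)=\lim_nH_n(t)/(nt)$ exists, and
\begin{equation}\label{eta}
\Bigl|\frac{H_n(t)}{nt}-\eta(t)\Bigr|\le\frac{Ct}{n}.
\end{equation}
Put $\bar h_n=\frac{n-1}{n}h(B_n)$. Combining \eqref{eta} with Theorem \ref{time},
\begin{equation}\label{both}
|\bar h_n-\eta(t)|\le C\Bigl(\frac tn+\frac{\log(nt)}{t}\Bigr)\qquad\text{for all }t\ge1.
\end{equation}
If $n\le n'\le n^2$, apply \eqref{both} to both $n$ and $n'$ with $t=\sqrt{n\log n}$. This gives
\[
|\bar h_n-\bar h_{n'}|\le C\sqrt{(\log n)/n}.
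\]
Summing along $n,n^2,n^4,\dots$ extends the bound to all $n'\ge n$. Hence $\bar h_n$ converges to a limit $h_\infty$ at the stated rate, and so does $h(B_n)$.

To see that $h_\infty>0$, let $Q_i=1-\frac12(\sigma_i+\sigma_i^{-1})$ act on $\ell^2(B_n)$ by right translation. Each $Q_i$ is nonnegative. The elements $\sigma_i,\sigma_{i+1}$ generate a copy of the nonamenable group $B_3$, so Kesten's theorem \cite{Ke} gives $Q_i+Q_{i+1}\ge c$. Thus $\sum_iQ_i\ge cn$, and every value of $W_t$ has probability at most $\|e^{-t\sum_iQ_i}\|\le e^{-cnt}$. It follows that $\bar h_n\ge c$.

It remains to prove the second assertion. Taking $n=\lceil t^2\rceil$ in \eqref{both} shows that $\eta(t)\to h_\infty$ as $t\to\infty$. Use \eqref{eta} when $t\le\sqrt n$, and Theorem \ref{time} when $t>\sqrt n$. We find that $H_n(t)/(nt)\to h_\infty$ as $n,t\to\infty$ in any manner. By \eqref{poisson},
\begin{equation}\label{mean}
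\frac{H(w_N)}{N}\to h_\infty\qquad\text{as }n\to\infty,\ \frac Nn\to\infty .
\end{equation}

Let $I=-\log\mu_n^{*N}(w_N)$. Divide the $N$ steps into $k=\lfloor\sqrt{N/n}\rfloor$ consecutive blocks whose lengths $N_1,\dots,N_k$ differ by at most one. Let $J_j$ be minus the logarithm of the $\mu_n^{*N_j}$-measure of the product of the $j$th block, and put $J=\sum_jJ_j$. The $J_j$ are independent, and $I\le J$. Since $N_j/n\to\infty$, \eqref{mean} gives $\E J/N\to h_\infty$.

By Lemma \ref{code}, the support of $\mu_n^{*N_j}$ has at most $e^{CN_j}$ elements. So $\P(J_j>CN_j+s)\le e^{-s}$ for $s\ge0$, and $\operatorname{Var}(J/N)\le C/k\to0$. Therefore $J/N\to h_\infty$ in $L^1$. Finally, $\E|J-I|/N=(\E J-\E I)/N\to0$ by \eqref{mean}.
\end{proof}

\section{Bounding the Probability of an Invariant Curve}

By the Nielsen--Thurston classification, a braid is pseudo-Anosov if and only if none of its positive powers fixes a curve. If $w_N$ does not use column $i$, it preserves the circles around $\{1,\dots,i\}$ and $\{i+1,\dots,n\}$, and at least one of these is a curve. This gives the lower bound in Theorem \ref{pa}. Together with the coupon collector's estimate, it also gives the claim for $N\le(1-\epsilon)n\log n$.

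For the upper bound, let $t=3\tau$ and $W=W_t$. Repeat the pieces dropped during $(0,t]$ periodically over all real times. This defines a path $(g_s)_{s\in\mathbb R}$ with $g_0=1$ and $g_{s+t}=Wg_s$. For $q\in\mathbb Z$, let $m_q=g_{q\tau}m$, and let $\Gamma_q$ be the set of curves marked in the slab $(q\tau,(q+1)\tau]$. Then $\Gamma_{q+3}=W\Gamma_q$, and the pieces in any three consecutive slabs are independent.

Reflecting time by $s\mapsto\tau-s$ and reversing all signs preserves the law of the pieces. Up to a common translation, this \emph{reversal} replaces $m_q$ by $m_{1-q}$, $\Gamma_q$ by $\Gamma_{-q}$, and $W$ by $W^{-1}$.

\begin{lemma}\label{good}
With probability at least $1-C(1+n\tau)ne^{-c\tau}$, the following hold.
\begin{itemize}
\item[1.] The curves $\alpha\in\Gamma_0$ with $d_\alpha(m_{-1},m_2)\ge200$ form a connected family.
\item[2.] For every $q$ and every $\alpha\in\Gamma_{q-1}$, some $\beta\in\Gamma_q$ crosses $\alpha$ and satisfies $d_\beta(\alpha,m_{q+1})\ge197$ and $d_\beta(\alpha,m_{q+2})\ge197$.
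\item[3.] Property 2 holds for the reversal.
\end{itemize}
\end{lemma}

\begin{proof}
Property 1 follows from Proposition \ref{key}, applied to slab $0$ after conditioning on slabs $-1$ and $1$.

By periodicity, it suffices to check property 2 for $q=0,1,2$. Condition on slabs $q-1$ and $q+1$. For each piece in slab $q-1$, dropped at time $s$ say, apply Proposition \ref{key} to slab $q$ with
\[
x=g_{q\tau}^{-1}g_s,\qquad y=1,\qquad y'=g_{(q+1)\tau}^{-1}g_{(q+2)\tau}.
\]
After translating by $g_{q\tau}$, we obtain a connected family of curves $\beta\in\Gamma_q$ with $d_\beta(g_s,m_{q+1})\ge200$ and $d_\beta(g_s,m_{q+2})\ge200$. By Lemma \ref{fill}(a), one of them crosses the curve $\alpha\in g_sm$ marked by the piece. For this $\beta$ we have $d_\beta(\alpha,g_s)\le3$, and the required inequalities follow.

The expected number of pieces in a slab is less than $n\tau$, so a union bound gives property 2. Property 3 follows by symmetry.
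\end{proof}

The next proof uses the familiar fact that Behrstock's inequality propagates along a chain of curves, as in \cite{BBF}.

\begin{lemma}\label{chain}
If properties 1--3 hold, then $W$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
Suppose $W^l\gamma=\gamma$ for a curve $\gamma$ and some $l\ge1$. By property 1 and Lemma \ref{fill}(a), some $\alpha_0\in\Gamma_0$ crosses $\gamma$ and has $d_{\alpha_0}(m_{-1},m_2)\ge200$. Passing to the reversal if necessary, we may assume $d_{\alpha_0}(\gamma,m_2)\ge100$.

Set $\alpha_{-1}=\gamma$, and use property 2 to choose $\alpha_q\in\Gamma_q$ successively for $q\ge1$. Consecutive curves cross, and for every $q\ge0$,
\[
d_{\alpha_q}(\alpha_{q-1},m_{q+2})\ge100,\qquad d_{\alpha_{q+1}}(\alpha_q,m_{q+2})\ge197 .
\]
The second inequality and Lemma \ref{mark}(b) give $d_{\alpha_q}(\alpha_{q+1},m_{q+2})\le12$. Hence
\begin{equation}\label{step}
d_{\alpha_q}(\alpha_{q-1},\alpha_{q+1})\ge88 .
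\end{equation}

We claim that for $-1\le j<q<r$, the curves $\alpha_j,\alpha_q,\alpha_r$ cross pairwise and $d_{\alpha_q}(\alpha_j,\alpha_r)\ge80$. Induct on $r-j$. Both $\alpha_j$ and $\alpha_r$ cross $\alpha_q$, by construction or by induction. If $j<q-1$, then $d_{\alpha_{q-1}}(\alpha_j,\alpha_q)\ge80$ by induction, and (P3) gives $d_{\alpha_q}(\alpha_j,\alpha_{q-1})\le4$. If $j=q-1$, this last bound holds by (P1). In the same way $d_{\alpha_q}(\alpha_{q+1},\alpha_r)\le4$. Now \eqref{step} gives $d_{\alpha_q}(\alpha_j,\alpha_r)\ge80$. By (P1), $\alpha_j$ and $\alpha_r$ cross, and the claim follows.

For a curve $\alpha$, let $\nu(\alpha)$ be the number of curves $\delta$ that cross both $\gamma$ and $\alpha$ and have $d_\delta(\gamma,\alpha)\ge80$. It is finite by Lemmas \ref{mark}(c) and \ref{count}. Since $W^l$ fixes $\gamma$, we have $\nu(W^l\alpha)=\nu(\alpha)$. The set $\bigcup_q\Gamma_q$ consists of finitely many orbits of $W^l$, so $\nu$ is bounded on it. But the claim, with $j=-1$, shows that $\nu(\alpha_r)\ge r$ for every $r$. This is a contradiction.
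\end{proof}

\begin{proof}[Proof of Theorem \ref{pa}]
Only the upper bound remains. Take $t=N/(n-1)$. With probability at least $1/(3\sqrt N)$, exactly $N$ pieces fall by time $t$, and on that event $W_t$ has the law of $w_N$. By Lemmas \ref{good} and \ref{chain},
\[
\P(w_N\text{ is not pseudo-Anosov})\le C\sqrt{nt}\,(1+nt)\,n\,e^{-ct}.
\]
After decreasing $c$, the right side is at most $Cn^3e^{-cN/n}$.
\end{proof}

\section{Concluding Remarks and Open Problems}

\begin{itemize}
\item[1.] We have not proved that the drift of $B_n$ in the Artin word metric converges. The proof of Lemma \ref{space} also works for $\E|W_t|$, so what is missing is an analogue of Theorem \ref{time}. Our argument identifies $W_t$ from $W_{2t}$ with few bits, but it does not show that a geodesic to $W_{2t}$ passes close to $W_t$.

\item[2.] The value of $h_\infty$ is unknown. Taking $n=\lceil t^2\rceil$ in \eqref{both} gives $|h_\infty-\eta(t)|\le C(\log t)/t$ for $t\ge2$, so it is approximated by the entropy densities of heaps of finite height. We expect the true error in Theorem \ref{main} to be $O(1/n)$.

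\item[3.] Theorem \ref{pa} locates the threshold only up to a constant factor. Is there a constant $\theta$ such that the transition occurs at $N=(\theta+o(1))n\log n$?

\item[4.] Does the link obtained by closing $w_N$ also have entropy $(h_\infty+o(1))N$ when $n$ and $N/n$ tend to infinity? This is a form of the knot entropy problem that motivated \cite{VNB}.
\end{itemize}

\end{document}
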